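\documentclass[prl,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Imaging density disturbances launched from a chosen atom\\ with anomalous inelastic x-ray scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that inelastic x-ray scattering near an absorption edge contains a hologram of the electron dynamics around the absorbing atom. A Fourier transform over momentum, energy loss and incident energy gives the density disturbance left by the creation and refilling of a core hole, with the atom at the origin. This removes the average over source positions that limits existing images of the density propagator, and needs neither a crystal nor a standing wave. For dilute absorbers the inversion is exact within Kramers-Heisenberg theory, to all orders in the electron-electron and core-hole interactions. It determines the Raman wave packet launched by a weak x-ray pulse of any shape and, for oriented absorbers, the full two-point propagator of a resolved excitation. In the spectator model of the core hole we also obtain the atom-centered linear response of a liquid at any concentration.
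\end{abstract}

\maketitle

Attosecond pulses have reached the x-ray range, where they can be tuned to the core level of a single element. Stimulated Raman scattering of such a pulse launches a valence wave packet from a known atom\cite{tanaka,rossi}, and has been observed in a gas and in liquid water\cite{oneal,alexander}. Proposals for watching the packet in real space rely on diffracting a second ultrashort pulse from it\cite{bennett}. Energy-loss scattering offers another route. Abbamonte, Finkelstein, Collins and Gruner used causality to invert inelastic x-ray scattering (IXS) from water, and imaged its density propagator with resolutions of 41.3 as and 1.27 \AA\cite{water}. Their method has since been applied to LiF and graphite\cite{lif,graphite}.

These images do not say where the disturbance began. The propagator
$\chi({\bf x},{\bf x}',t)=-i\theta(t)\langle[\delta\hat n({\bf x},t),\delta\hat n({\bf x}',0)]\rangle$
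depends on the source position ${\bf x}'$, and IXS returns only the average of $\chi({\bf x}'+{\bf x},{\bf x}',t)$ over all ${\bf x}'$\cite{water,averaging}. The known remedy is to illuminate the sample with a standing wave\cite{standing}, which in principle recovers the unaveraged $\chi$ of a good single crystal\cite{gan}. It does not carry over to a liquid, where the fringes bear no fixed relation to the atoms and the off-diagonal signal averages to zero.

In this letter we show that an atom can itself fix the position of the source. Near an edge a given valence excitation can be reached in two ways, by Thomson scattering anywhere in the sample or by resonant scattering at an absorber. The interference between them records the location of the former relative to the latter. Such interference has been observed in HCl and O$_2$\cite{carniato,sun}, but to our knowledge it has not been inverted to form an image. We borrow three established ideas: anomalous phasing from crystallography\cite{mad}, the time-domain form of the Raman amplitude\cite{heller}, and the use of causality to reject a twin image, as in spectral interferometry\cite{lepetit}. The results are analytical, and no measurements are reported.

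Let a photon of energy $\nu$ and linear polarization $\bm\epsilon$ scatter into polarization $\bm\epsilon'$, transferring momentum ${\bf k}={\bf k}_i-{\bf k}_f$ and energy $\omega>0$. We use atomic units. The sample contains $N$ absorbers at positions ${\bf r}_j$. The nuclei are clamped, and $\langle\cdots\rangle$ denotes an expectation value in the nondegenerate ground state $|0\rangle$, of energy zero. An average over nuclear configurations is implied throughout. The Hamiltonian is $H$ when the resonant core level is full and $H_c$ when it holds a hole, which stays on its atom and decays at a rate $\Gamma>0$. Both may contain arbitrary interactions. If ${\bf D}_j$ is the part of the momentum operator that lifts an electron out of the core level of atom $j$, the resonant amplitude of that atom is the tensor
\begin{equation}
F_j^{ab}(\nu)=D_j^{a\dagger}\,\frac{1}{\nu-H_c+i\Gamma/2}\,D_j^{b}.
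\label{F}
\end{equation}
Our starting point is the Kramers-Heisenberg amplitude in the dipole and rotating-wave approximations\cite{ament},
\begin{equation}
M=(\bm\epsilon'\!\cdot\!\bm\epsilon)\,\delta\hat n_{\bf k}^\dagger
+\sum_j e^{i{\bf k}\cdot{\bf r}_j}\,\bm\epsilon'\!\cdot\! F_j\!\cdot\!\bm\epsilon ,
\label{M}
\end{equation}
where $\delta\hat n_{\bf k}=\int d^3x\,e^{-i{\bf k}\cdot{\bf x}}\,\delta\hat n({\bf x})$ and $\delta\hat n$ is the density minus its ground state value. The word ``exact'' below always means exact given Eq.~(\ref{M}).

The cross section per absorber, in units of $r_0^2(\nu-\omega)/\nu$ with $r_0$ the classical electron radius, is $I=N^{-1}\langle M^\dagger\delta(\omega-H)M\rangle$. We omit the elastic line. Expanding the square gives
\begin{equation}
I=(\bm\epsilon'\!\cdot\!\bm\epsilon)^2S
+(\bm\epsilon'\!\cdot\!\bm\epsilon)\,\bm\epsilon'\!\cdot\! Y\!\cdot\!\bm\epsilon+Q,
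\label{I}
\end{equation}
where $Y^{ab}=2\,{\rm Re}\,X^{ab}$ and, with $f_j=\bm\epsilon'\!\cdot\! F_j\!\cdot\!\bm\epsilon$,
\begin{align}
S&=\frac1N\langle\delta\hat n_{\bf k}\,\delta(\omega-H)\,\delta\hat n_{\bf k}^\dagger\rangle,\\
X^{ab}&=\frac1N\sum_j e^{i{\bf k}\cdot{\bf r}_j}\langle\delta\hat n_{\bf k}\,\delta(\omega-H)\,F_j^{ab}\rangle,\label{X}\\
Q&=\frac1N\sum_{jl}e^{i{\bf k}\cdot({\bf r}_j-{\bf r}_l)}\langle f_l^\dagger\,\delta(\omega-H)\,f_j\rangle .\label{Q}
\end{align}
$S$ is the dynamic structure factor inverted in Ref.~\cite{water}. It does not depend on $\nu$ and is measured away from the edge. $Q$ is the usual resonant inelastic intensity. We call $Y$ the hologram.

The quantity we wish to image is
\begin{multline}
K^{ab}({\bf x},t,\tau)=\frac1N\sum_j\big\langle\delta\hat n({\bf r}_j+{\bf x})\,e^{-iHt}\\
\times D_j^{a\dagger}\,e^{-i(H_c-i\Gamma/2)\tau}D_j^b\big\rangle .
\label{K}
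\end{multline}
Read from the right, a core hole is created on an atom, lives for a time $\tau>0$, and is refilled. After a further time $t$ the density is examined at a displacement ${\bf x}$ {\it from that atom}. Two obstacles stand between the data and $K$. The hologram is mixed with $Q$, and it supplies only the real part of $X$.

The first obstacle is removed by charge conservation. Equation~(\ref{Q}) depends on ${\bf k}$ only through the terms with $j\neq l$. At fixed polarizations, therefore, $Q({\bf k})=Q(0)$ in two cases. It holds for every ${\bf k}$ when the absorbers are isolated, which is the dilute limit. It also holds at any concentration if the absorbers form a Bravais lattice and ${\bf k}$ is a reciprocal lattice vector.

Now the $f$ sum rule bounds $\int\omega S\,d\omega$ by $Zk^2/2$, where $Z$ is the number of electrons per absorber, so $S$ vanishes as $k\to0$. By the Schwarz inequality, $|\bm\epsilon'\!\cdot\! X\!\cdot\!\bm\epsilon|^2\le SQ$, the hologram vanishes with it. Forward scattering thus measures $Q$ alone\cite{forward}. It can be performed with any pair of linear polarizations, by sending the beam along a direction normal to both. In either case, then,
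\begin{equation}
(\bm\epsilon'\!\cdot\!\bm\epsilon)\,\bm\epsilon'\!\cdot\! Y({\bf k})\!\cdot\!\bm\epsilon
=I({\bf k})-I(0)-(\bm\epsilon'\!\cdot\!\bm\epsilon)^2S({\bf k}),
\label{Y}
\end{equation}
where every term on the right is measured.

Although light is transverse, Eq.~(\ref{Y}) fixes all nine components of $Y$ at any scattering angle $0<\theta<\pi$. To see this, let $B$ be the difference of two solutions. Then $\bm\epsilon'\!\cdot\! B\!\cdot\!\bm\epsilon=0$ for all allowed polarizations that are not orthogonal, and by continuity for the rest. Take $\hat{\bf z}$ along ${\bf k}$. The incident beam points along $\hat{\bm\rho}\sin\alpha+\hat{\bf z}\cos\alpha$ with $\sin\alpha\neq0$, where $\hat{\bm\rho}\perp\hat{\bf z}$ can be turned freely by rotating the sample. Its polarizations are spanned by $\bm\sigma=\hat{\bf z}\times\hat{\bm\rho}$ and $\bm\pi=\hat{\bf z}\sin\alpha-\hat{\bm\rho}\cos\alpha$. The scattered beam has the same form with $\alpha'$ and $\bm\pi'$.

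Since $\bm\sigma\!\cdot\! B\!\cdot\!\bm\sigma=0$ for every $\hat{\bm\rho}$, the block of $B$ normal to $\hat{\bf z}$ is antisymmetric, with one entry $b$. Next,
\begin{equation*}
0=\bm\pi'\!\cdot\! B\!\cdot\!\bm\sigma=\sin\alpha'\;\hat{\bf z}\!\cdot\! B\!\cdot\!\bm\sigma-\cos\alpha'\;\hat{\bm\rho}\!\cdot\! B\!\cdot\!\bm\sigma .
\end{equation*}
The first term is odd in $\hat{\bm\rho}$ and the second is even, so each is zero. The same applies to $\bm\sigma\!\cdot\! B\!\cdot\!\bm\pi$. Hence the mixed entries of $B$ vanish and $b\cos\alpha=b\cos\alpha'=0$. This forces $b=0$, because $k_i\cos\alpha-k_f\cos\alpha'=k\neq0$. Finally $\bm\pi'\!\cdot\! B\!\cdot\!\bm\pi=B_{zz}\sin\alpha\sin\alpha'=0$, so $B=0$.

For a dilute isotropic solution no polarization analyzer is needed. The symmetric part of $Y$, which is all that a linearly polarized pump involves, has a longitudinal component $Y_L$ and a transverse component $Y_T$. An antisymmetric part is proportional to $\epsilon_{abc}k_c$ and drops out of the signals below. Isotropy also gives $Q=q_1+q_2(\bm\epsilon'\!\cdot\!\bm\epsilon)^2$. Let $I_\sigma$ and $I_\pi$ be the intensities, summed over $\bm\epsilon'$, for incident polarization normal and parallel to the scattering plane. Their resonant parts are $2q_1+q_2$ and $2q_1+q_2\cos^2\theta$, so that $I_\sigma(0)=2q_1+q_2$ and $I_\pi(90^\circ)=2q_1$. Using $(\bm\pi\!\cdot\!{\bf k})(\bm\pi'\!\cdot\!{\bf k})=k_ik_f\sin^2\theta$ in Eq.~(\ref{I}), we find
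\begin{align}
I_\sigma&=S+Y_T+I_\sigma(0),\label{sig}\\
I_\pi&=I_\sigma\cos^2\theta+I_\pi(90^\circ)\sin^2\theta\nonumber\\
&\quad+(Y_L-Y_T)\,\frac{k_ik_f}{k^2}\sin^2\theta\cos\theta .\label{pi}
\end{align}
Two sets of scans therefore suffice. At $\theta=90^\circ$, $Y_L$ is fixed by continuity.

The second obstacle is a phase problem. It is solved by the fact that a core hole cannot be refilled before it is created. Define $\tilde K({\bf k},\omega,\tau)$ by Fourier transforming Eq.~(\ref{K}) in ${\bf x}$ and replacing $e^{-iHt}$ with $\delta(\omega-H)$. The transform of $\delta\hat n({\bf r}_j+{\bf x})$ is $e^{i{\bf k}\cdot{\bf r}_j}\delta\hat n_{\bf k}$, the same factor that appears in Eq.~(\ref{X}). Writing the resolvent in Eq.~(\ref{F}) as a time integral then gives, for each tensor component,
\begin{equation}
X({\bf k},\omega,\nu)=-i\int_0^\infty d\tau\,e^{i\nu\tau}\tilde K({\bf k},\omega,\tau).
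\label{XK}
\end{equation}
Once $\delta(\omega-H)$ is smoothed by the spectrometer resolution, $\tilde K$ is bounded by a multiple of $e^{-\Gamma\tau/2}$, and Fourier inversion holds in the mean square. Applying it to $Y=X+X^*$ yields
\begin{equation}
i\!\int\!\frac{d\nu}{2\pi}\,e^{-i\nu\tau}\,Y=
\begin{cases}\tilde K(\tau), & \tau>0,\\ -\tilde K^*(-\tau), & \tau<0.\end{cases}
\label{twin}
\end{equation}
The twin image lies entirely at negative $\tau$. Since $\langle0|\delta\hat n|0\rangle=0$, only states with $\omega>0$ contribute to $K$, and we arrive at our main result,
\begin{multline}
K^{ab}({\bf x},t,\tau)=i\int\!\frac{d^3k}{(2\pi)^3}\int_0^\infty\! d\omega\int\!\frac{d\nu}{2\pi}\\
\times e^{i({\bf k}\cdot{\bf x}-\omega t-\nu\tau)}\,Y^{ab}({\bf k},\omega,\nu),\qquad\tau>0 .
\label{main}
\end{multline}
The inversion is linear and involves no model of the excited states. In the lattice case the integral over ${\bf k}$ becomes a sum over reciprocal lattice vectors divided by the cell volume, and the image is the sum of $K$ over all absorbers.

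Real data are noisy and cover a finite range, so we must ask what becomes of an error $\delta Y$. Because $\delta Y$ is real, its transform has equal magnitude at $\tau$ and $-\tau$. Parseval's theorem therefore gives
\begin{multline}
\int\! d^3x\int_{-\infty}^{\infty}\!dt\int_0^\infty\! d\tau\,|\delta K|^2\\
=\frac12\int\!\frac{d^3k}{(2\pi)^3}\,d\omega\,d\nu\,(\delta Y)^2 .
\label{err}
\end{multline}
The transform does not amplify noise in $Y$, and the error from truncation is set by the weight of the hologram left unmeasured.

No extrapolation in $\nu$ is required. Multiplying $Y$ by a window $w(\nu)$ convolves Eq.~(\ref{twin}) with $\hat w(\tau)=\int d\nu\,w\,e^{-i\nu\tau}/2\pi$. The twin then contributes at most $\sup|\tilde K|\int_\tau^\infty|\hat w(\tau')|\,d\tau'$ at time $\tau$. An error in the subtracted $S$, being independent of $\nu$, contributes a multiple of $\hat w(\tau)$. For a smooth window both are confined to the first few resolution elements in $\tau$. This matters in a solution, where $S$ comes mostly from the solvent.

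At a finite absorber density $c$, the right side of Eq.~(\ref{Y}) contains the extra term
\begin{equation}
Q({\bf k})-Q(0)=c\int d^3r\,g(r)\,(e^{i{\bf k}\cdot{\bf r}}-1)\,C({\bf r}).
\label{pair}
\end{equation}
Here $g$ is the pair distribution of the absorbers and $C$ is the mean of $\langle f_l^\dagger\delta(\omega-H)f_j\rangle$ at ${\bf r}_j-{\bf r}_l={\bf r}$. When the integral converges this term is first order in $c$ and is removed by extrapolating to $c=0$. If $F_j^{ab}\propto\delta^{ab}$ we can say more. Only the geometry $\bm\epsilon=\bm\epsilon'=\bm\sigma$ is then needed, $C$ does not depend on it, and the spatial transform of Eq.~(\ref{pair}) is supported at the origin and at separations between absorbers. For $0<|{\bf x}|<r_{\min}$, where $r_{\min}$ is their distance of closest approach, Eq.~(\ref{main}) is then exact at any concentration.

The kernel $K$ makes the analogy between IXS and pump-probe experiments quantitative. Let a pulse with vector potential ${\bf e}\,[a(t)+a^*(t)]$, where $a$ is the positive-frequency part, act on absorber $j$, and write $D={\bf e}\cdot{\bf D}_j$. The components of the state with a full core, $\psi$, and with a hole, $\phi$, obey
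\begin{equation*}
i\dot\psi=H\psi+a^*D^\dagger\phi,\qquad
i\dot\phi=(H_c-i\Gamma/2)\phi+aD\psi .
\end{equation*}
Starting from $\psi=|0\rangle$ and iterating twice, $\psi=|0\rangle+\psi_2$ with
\begin{multline*}
\psi_2(t)=-\int_0^\infty\! ds\int_0^\infty\! d\tau\;a^*(t-s)\,a(t-s-\tau)\\
\times e^{-iHs}D^\dagger e^{-i(H_c-i\Gamma/2)\tau}D\,|0\rangle .
\end{multline*}
The density change carried by this Raman wave packet is $\langle\psi|\delta\hat n|\psi\rangle/\langle\psi|\psi\rangle=2\,{\rm Re}\langle0|\delta\hat n|\psi_2\rangle+O(a^4)$. Centering on the atom and averaging over absorbers,
\begin{multline}
n_{ind}({\bf x},t)=-2\,{\rm Re}\int_0^\infty\! ds\int_0^\infty\! d\tau\;a^*(t-s)\\
\times a(t-s-\tau)\;{\bf e}\!\cdot\! K({\bf x},s,\tau)\!\cdot\!{\bf e}.
\label{pump}
\end{multline}
Measurements with a weak monochromatic beam thus determine the packet launched by a pulse of any duration, chirp or linear polarization. The result is of lowest order in the intensity and of all orders in the core-hole interaction. This is the component of the density that Rossi {\it et al.} compute for small molecules, and find to dominate the motion after the core hole has decayed\cite{rossi}. In Ref.~\cite{water} the cloud around an excited solute was modeled by convolving an assumed charge with the averaged response of the pure solvent. Equation~(\ref{pump}) contains the actual solute and its actual solvation shell.

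When a single excitation is resolved, the source can be moved off the atom as well. Consider identical, identically oriented, isolated absorbers with a nondegenerate excited state $|m\rangle$ of energy $\omega_m$. Its transition density is $\rho_m({\bf x})=\langle0|\delta\hat n({\bf r}_j+{\bf x})|m\rangle$. Equations~(\ref{twin}) and (\ref{XK}) supply the complex $X$. The weight of the line in the spatial transform of $\bm\epsilon'\!\cdot\! X\!\cdot\!\bm\epsilon$ is $X_m({\bf x})=\rho_m({\bf x})\langle m|f_j|0\rangle$, and its weight in the forward spectrum is $Q_m=|\langle m|f_j|0\rangle|^2$. If $Q_m\neq0$ for some energy and polarization, the resonant matrix element cancels in the ratio. The contribution of the line to the propagator, $2\,{\rm Im}[\rho_m({\bf x})\rho_m^*({\bf x}')e^{-i\omega_mt}]$ for $t>0$, is then
\begin{equation}
\chi_m({\bf x},{\bf x}',t)=2\,{\rm Im}\left[\frac{X_m({\bf x})X_m^*({\bf x}')}{Q_m}\,e^{-i\omega_mt}\right],
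\label{line}
\end{equation}
with ${\bf x}$ and ${\bf x}'$ both arbitrary.

For a broad continuum, such as the plasmon of water, we can make contact with $\chi$ through the standard model of indirect resonant scattering\cite{ament,indirect}. In this model the excited core electron is a spectator, and the core excitation acts on the other electrons as a potential $U_j=\int d^3x'\,U({\bf x}')\,\hat n({\bf r}_j+{\bf x}')$. Then
\begin{equation}
F_j^{ab}=\delta^{ab}\!\int\!\frac{d\mu(E)}{z-H-U_j},\qquad z=\nu-E+i\Gamma/2,
\label{spec}
\end{equation}
where $\mu$ is a finite positive measure supported above the edge. We take $H+U_j$ to be bounded below and $U_j|0\rangle$ normalizable. Since $H|0\rangle=0$,
\begin{equation*}
\frac{1}{z-H-U_j}|0\rangle=\frac1z|0\rangle+\frac1z\,\frac{1}{z-H-U_j}\,U_j|0\rangle .
\end{equation*}
The first term is elastic. As $\nu$ is lowered below the edge, $(\nu-E)^2$ times the second term tends to $U_j|0\rangle$, uniformly in $E$. Up to a multiple of $|0\rangle$, therefore,
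\begin{equation*}
F_j|0\rangle=\lambda\,[\,U_j|0\rangle+o(1)\,],\qquad \lambda(\nu)=\int\frac{d\mu(E)}{(\nu-E)^2}.
\end{equation*}
The scale $\lambda$ tends to zero. It is known, being asymptotic to $-df'/d\nu$, where $f'={\rm Re}\langle F_j\rangle$ is the elastic dispersion correction. The whole of $Q$, pair terms included, is $O(\lambda^2)$. Hence $(I_\sigma-S)/\lambda\to2\,{\rm Re}\,\Sigma({\bf k},\omega)$, where $\Sigma({\bf k},\omega)$ is the spatial transform of
\begin{equation*}
\Sigma({\bf x},\omega)=\frac1N\sum_j\langle\delta\hat n({\bf r}_j+{\bf x})\,\delta(\omega-H)\,U_j\rangle .
\end{equation*}
Time reversal symmetry makes $\Sigma({\bf x},\omega)$ real, and in an isotropic liquid it is even in ${\bf x}$. Its transform is then real too, so nothing has been lost. The site average of $-i\langle[\delta\hat n({\bf r}_j+{\bf x},t),U_j]\rangle$ equals $-2\int_0^\infty d\omega\,\Sigma({\bf x},\omega)\sin\omega t$, and for $t>0$ we obtain
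\begin{multline}
\frac1N\sum_j\int d^3x'\,\chi({\bf r}_j+{\bf x},{\bf r}_j+{\bf x}',t)\,U({\bf x}')\\
=-\!\int\!\frac{d^3k}{(2\pi)^3}\int_0^\infty\!\! d\omega\;e^{i{\bf k}\cdot{\bf x}}\sin\omega t\,\lim_{\lambda\to0}\frac{I_\sigma-S}{\lambda}.
\label{lin}
\end{multline}
This is the sine transform used to invert ordinary IXS\cite{averaging}, applied to the anomalous part of the spectrum. It gives the linear response to an impulse centered on the chosen species, at any concentration and for any strength of $U$.

One might suspect that $K$ could be pieced together from spectra already in use. A solvable example shows that it cannot. Represent a solvent molecule by one electron in an isotropic harmonic well of frequency $\omega_0$, centered at ${\bf d}$ relative to the absorber. Use Eq.~(\ref{spec}) with $U_j=\kappa\,\hat{\bf d}\cdot{\bf u}$, where ${\bf u}$ is the displacement of the electron and $\kappa$ is a fixed force. The distance $d$ enters Eq.~(\ref{M}) only through a phase $e^{i{\bf k}\cdot{\bf d}}$ in the Thomson term. So $S$, $Q$ and the absorption spectrum are all independent of $d$.

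To find $K$, write $\hat{\bf d}\cdot{\bf u}=\ell(\hat b+\hat b^\dagger)$ with $\ell^2=1/2\omega_0$. The core hole drives the oscillator into a state proportional to $e^{\beta\hat b^\dagger}|0\rangle$, where $i\dot\beta=\omega_0\beta+\kappa\ell$ and $\beta(0)=0$. Free evolution then multiplies $\beta$ by $e^{-i\omega_0t}$. We use
$\langle0|e^{-i{\bf k}\cdot{\bf u}}e^{\beta\hat b^\dagger}|0\rangle=e^{-k^2\ell^2/2}e^{-i\ell\beta\,{\bf k}\cdot\hat{\bf d}}$
and average over the direction of ${\bf d}$. The spatial transform of $K$ is
\begin{align}
K(k,t,\tau)&=A(\tau)\,e^{-k^2/4\omega_0}\big[j_0(kd+k\xi)-j_0(kd)\big],\nonumber\\
\xi&=-\frac{\kappa}{2\omega_0^2}\,(1-e^{-i\omega_0\tau})\,e^{-i\omega_0t},
\label{osc}
\end{align}
where $j_0(y)=\sin y/y$ and $A(\tau)=\langle D^\dagger e^{-i(H_c-i\Gamma/2)\tau}D\rangle$. The image is a ringing shell of radius $d$. The hologram locates the responding electron, while nonresonant IXS, resonant IXS and absorption, even taken together, do not.

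A natural first test would be aqueous bromide. At the Br $K$ edge, 13.5 keV, momenta up to 13 \AA$^{-1}$ are available. In the convention that gave 1.27 \AA\ in Ref.~\cite{water}, this corresponds to about 0.5 \AA. A loss range of 100 eV again gives 41 as in $t$, and an incident range of 400 eV gives 10 as in $\tau$. These figures are kinematic limits, and we have not estimated count rates. The experiment would be demanding. The analyzer must follow the incident energy, and a molar solution has about 55 water molecules contributing to $S$ for each ion. Self-absorption changes across the edge and must be corrected accurately, because a $\nu$-dependent error in the scale of $S$ imitates a hologram. Equation~(\ref{pi}) also determines $Y_L$ poorly near $90^\circ$ and $180^\circ$.

The method has limits of principle as well. In a liquid the source is fixed on the absorber, but the surroundings are still averaged over configurations, and the full two-point function of a continuum is not recovered. Equation~(\ref{pump}) describes only the part of the state in which the core has been refilled coherently, and says nothing about atoms that absorb a photon and undergo Auger or radiative decay. The edge must also be hard enough to supply momentum. The oxygen $K$ edge allows only 0.55 \AA$^{-1}$, so water can be imaged on atomic scales only around a heavier solute. Within these limits, the anomalous part of the IXS spectrum gives an attosecond image of a disordered system in which the starting point of the disturbance is known.

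\begin{thebibliography}{99}
\bibitem{forward} Kinematics excludes momenta below $\omega$ divided by the speed of light, which is 0.05 \AA$^{-1}$ at 100 eV, so $I(0)$ is obtained by extrapolation. In a macroscopic crystal the limit may depend on direction. Since $Q$ is periodic, it suffices to approach the origin and the reciprocal lattice vector with the same small offset.
\end{thebibliography}

\end{document}
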